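\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\dg}[1]{\mathbf{#1}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Mult}{Mult}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newtheoremstyle{noname}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{noname}
\newtheorem*{nonamethm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Dedekind cuts and the theory of the Ziegler degrees}
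\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Downey, Lempp and Scott showed that the first-order theory of the Ziegler
degrees is bi-interpretable with true second-order arithmetic, by realizing
the countable distributive lattices with least element as initial segments.
We give a short, self-contained proof by Baire category. It rests on the
fact that the left Dedekind cut of a generic real has minimal Ziegler degree.
\end{abstract}

\maketitle

\section{Introduction}

Ziegler~\cite{Zi80} introduced the reducibility now written~$\leq_Z$ in order
to describe the finitely generated subgroups of existentially closed groups.
Informally, $A \leq_Z B$ means that each fact $x \in A$ can be certified by
finitely many positive facts about~$B$, and each fact $x \notin A$ by
finitely many positive facts and at most one negative fact. The precise
definition is Definition~\ref{def:Z}.

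The resulting partial order~$\cD_Z$ was studied by Jacobsen-Grocott, Lempp
and Scott~\cite{JLS}. They constructed a minimal degree, realized the finite
distributive lattices as initial segments, and concluded that~$\Th(\cD_Z)$ is
undecidable. Downey, Lempp and Scott~\cite{DLS26} then proved
that~$\Th(\cD_Z)$ has the complexity of true second-order arithmetic, as
Simpson~\cite{Si77} had done for the Turing degrees. Their proof adapts
Lachlan's forcing with trees~\cite{La68} to realize all countable
distributive lattices with least element as initial segments, and then
applies a general theorem of Nerode and Shore~\cite{NS80}. In the Turing and
the enumeration degrees, initial segments can be avoided by means of the
coding theorems of Slaman and Woodin~\cite{SW86,SW97}, which have forcing
constructions of their own.
\smallskip

In this paper, we show that~$\cD_Z$ admits a more direct approach, since its
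minimal degrees are easy to find: for comeager many reals~$\xi$, the cut
$\{q \in \bQ \mid q < \xi\}$ has minimal Ziegler degree. We take a generic
sequence of reals, use their cuts as the points of a structure, and use the
cuts of their differences to link these points. Two structural results are
needed. The first is the exact pair theorem~\cite[Theorem~1.1]{DLS26}, which
we reprove.

\begin{theorem}\label{thm:expair}
For each countable ideal~$\cI$ of~$\cD_Z$, there are degrees~$\dg a$
and~$\dg b$ with
$\cI = \{\dg x \mid \dg x \leq \dg a \text{ and } \dg x \leq \dg b\}$.
\end{theorem}

The second takes the place of the initial segment theorem.

\begin{theorem}\label{thm:coding}
Let~$T$ be a countably infinite set. There are pairwise distinct minimal
degrees~$\dg a_t$, for $t \in T$, with the following properties.
\begin{enumerate}
\item\label{it:atoms}
For each $S \subseteq T$, the only minimal degrees in the ideal generated by
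$\{\dg a_t \mid t \in S\}$ are these generators.
\item\label{it:equiv}
For each equivalence relation~$E$ on~$T$, there is a countable ideal~$\cK_E$
such that for all $s,t \in T$,
\[
s \mathrel{E} t \iff
  \exists \dg k \in \cK_E\; (\dg a_t \leq \dg a_s \vee \dg k).
\]
\end{enumerate}
\end{theorem}

Together, they let us write down an interpretation of arithmetic directly.

\begin{theorem}[Main Theorem; Downey/Lempp/Scott \cite{DLS26}]\label{thm:main}
The theory $\Th(\cD_Z)$ and true second-order arithmetic are
bi-interpretable: each is interpretable in the other, and the two are
computably isomorphic.
\end{theorem}

As in~\cite{DLS26}, the word ``bi-interpretable'' refers to this relation
between theories, and not to the relation between structures that appears in
the Slaman--Woodin conjecture. The initial segment theorem of~\cite{DLS26},
which is of independent interest, is neither used nor reproved here.

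Several ideas below come from earlier work. Category arguments in degree
theory go back to Myhill~\cite{My61}. Left cuts are the basic examples of
Jockusch's semirecursive sets~\cite{Jo68}. Kihara and Pauly~\cite{KP14} use
them to obtain quasi-minimal enumeration degrees, and Kihara, Ng and
Pauly~\cite{KNP19} study the enumeration degrees of their finite joins. The
splitting dichotomy in Proposition~\ref{prop:min} is modeled on
Spector's~\cite{Sp56}, and we exploit the single negative query by passing to
the union of two oracles, as in~\cite[Lemma~5.3]{DLS26}.

After fixing notation in Section~\ref{sec:notation}, we derive the Main
Theorem from the other two in Section~\ref{sec:theory}.
Theorem~\ref{thm:expair} is proved in Section~\ref{sec:expair}, and
Theorem~\ref{thm:coding} in Section~\ref{sec:coding}.

\section{Notation}\label{sec:notation}

\begin{defn}\label{def:Z}
Let $A, B \subseteq \omega$.
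\begin{enumerate}
\item
An \emph{axiom} is a triple $(x,D^+,D^-)$, where $x \in \omega$ and
$D^+, D^- \subseteq \omega$ are finite sets, given by canonical indices. It
\emph{applies to}~$B$ if $D^+ \subseteq B$ and $D^- \cap B = \emptyset$.
\item
For a set~$\Gamma$ of axioms, $\Gamma[B]$ is the set of all~$x$ such that
some axiom $(x,D^+,D^-) \in \Gamma$ applies to~$B$.
\item
A \emph{Ziegler operator} is a pair $(\Phi,\Psi)$ of c.e.\ sets of axioms,
with $D^- = \emptyset$ for the axioms of~$\Phi$ and $|D^-| \leq 1$ for the
axioms of~$\Psi$.
\item
We write $A = (\Phi,\Psi)[B]$ when $A = \Phi[B]$ and
$\overline A = \Psi[B]$, and $A \leq_Z B$ when this holds for some Ziegler
operator.
\end{enumerate}
\end{defn}

Ziegler reductions compose: one substitutes a $\Phi$-axiom for each positive
query, and a $\Psi$-axiom for the negative query if there is one. It is also
immediate from the definition that~$\oplus$ induces the join~$\vee$
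in~$\cD_Z$, that the computable sets form the least degree~$\dg 0$, that
finite changes to a set preserve its degree, and that each degree has only
countably many predecessors.

A degree is \emph{minimal} if it is minimal among the nonzero degrees. An
\emph{ideal} is a nonempty set of degrees closed downward and under join. The
ideal generated by a countable set of degrees is countable.

\section{\texorpdfstring{The complexity of $\Th(\cD_Z)$}%
{The complexity of Th(DZ)}}\label{sec:theory}

Granting Theorems~\ref{thm:expair} and~\ref{thm:coding}, we now prove:

\begin{nonamethm}[Theorem~\ref{thm:main}]
The theory $\Th(\cD_Z)$ and true second-order arithmetic are
bi-interpretable: each is interpretable in the other, and the two are
computably isomorphic.
\end{nonamethm}

The use of ideals to quantify over subsets of a coded model, and so to
recognize the standard models, is classical~\cite{Si77,NS80}.
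Bazhenov~\cite{Ba26} has recently used a similar scheme for the separation
degrees.

\begin{proof}
The relation~$\leq_Z$ is arithmetical, so~$\cD_Z$ is interpretable in
second-order arithmetic.

For the converse, note that by Theorem~\ref{thm:expair}, the countable ideals
are precisely the sets
$\{\dg x \mid \dg x \leq \dg a \text{ and } \dg x \leq \dg b\}$. We may
therefore quantify over countable ideals in the first-order language
of~$\cD_Z$. Join and minimality are definable as well.

A \emph{code} is a tuple $c = (\cI,\cJ,\cK_1,\cK_2,\cK_3,\cK_4)$ of countable
ideals. Let~$N_c$ and~$P_c$ be the sets of minimal degrees in~$\cI$ and
in~$\cJ$, respectively; they will represent numbers and pairs of numbers.
Write $\dg w \to_i \dg x$ if $\dg x \leq \dg w \vee \dg k$ for some
$\dg k \in \cK_i$. For $\dg x, \dg y, \dg z \in N_c$, define
\begin{align*}
\Add_c(\dg x,\dg y,\dg z) &\iff \exists \dg w \in P_c\;
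  (\dg w \to_1 \dg x \text{ and } \dg w \to_2 \dg y
   \text{ and } \dg w \to_3 \dg z),\\
\Mult_c(\dg x,\dg y,\dg z) &\iff \exists \dg w \in P_c\;
  (\dg w \to_1 \dg x \text{ and } \dg w \to_2 \dg y
   \text{ and } \dg w \to_4 \dg z).
\end{align*}
Let~$\varphi$ be a sentence of second-order arithmetic, written with~$+$
and~$\times$ as ternary relations and without equality between set variables.
We obtain a first-order formula~$\varphi^c$ about~$c$ by reading~$+$
and~$\times$ as~$\Add_c$ and~$\Mult_c$, letting number variables range
over~$N_c$, and letting set variables range over countable ideals.

Let~$\theta$ be the conjunction of the Dedekind--Peano axioms in this
language, including second-order induction and the recursion equations. When
set variables range over all subsets, $\theta$ characterizes
$(\omega,+,\times)$ up to isomorphism. Call~$c$ \emph{correct} if~$\theta^c$
holds and
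\begin{equation}\label{eq:indep}
\text{each $\dg x \in N_c$ lies outside some countable ideal containing
$N_c \setminus \{\dg x\}$.}
\end{equation}
Correctness is a first-order property.

Suppose that~$c$ satisfies~\eqref{eq:indep}. Any $S \subseteq N_c$ is
countable, so it generates a countable ideal~$\cH$, and
$\cH \cap N_c = S$ by~\eqref{eq:indep}. Hence~$\varphi^c$ holds iff~$\varphi$
is true in $(N_c,\Add_c,\Mult_c)$ with set variables ranging over all subsets
of~$N_c$. In particular, if~$c$ is correct, then this structure is isomorphic
to $(\omega,+,\times)$, and~$\varphi^c$ holds iff~$\varphi$ is true.

To see that a correct code exists, apply Theorem~\ref{thm:coding} to the
disjoint union $T = \omega \sqcup \omega^2$. Let
$f_1,f_2,f_3,f_4 \colon T \to \omega$ be the identity on~$\omega$ and send
$(m,n)$ to $m$, $n$, $m+n$ and~$mn$, respectively. Put $\cK_i = \cK_{E_i}$,
where $s \mathrel{E_i} t$ iff $f_i(s) = f_i(t)$. Let~$\cI$ be generated by
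the degrees~$\dg a_n$, and~$\cJ$ by the degrees~$\dg a_{(m,n)}$. By
Theorem~\ref{thm:coding}\eqref{it:atoms}, the resulting code~$c$
satisfies~\eqref{eq:indep}, and
\[
N_c = \{\dg a_n \mid n \in \omega\}, \qquad
P_c = \{\dg a_{(m,n)} \mid m,n \in \omega\}.
\]
By Theorem~\ref{thm:coding}\eqref{it:equiv}, we have
$\dg a_{(m,n)} \to_i \dg a_l$ iff $f_i(m,n) = l$. Thus $n \mapsto \dg a_n$ is
an isomorphism from $(\omega,+,\times)$ onto $(N_c,\Add_c,\Mult_c)$, and~$c$
is correct.

Consequently,
\[
\text{$\varphi$ is true} \iff
\cD_Z \models \forall c\; (\text{$c$ is correct} \rightarrow \varphi^c).
\]
The translations in both directions are computable, and can be made injective
by padding. By Myhill's theorem that $1$-equivalent sets are computably
isomorphic (see~\cite[\S7.4]{Ro67}), the two theories are computably
isomorphic.
\end{proof}

\section{Exact pairs in the Ziegler degrees}\label{sec:expair}

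The following is Spector's argument~\cite{Sp56}, phrased in terms of
category. The argument was carried over to the enumeration degrees by
Case~\cite{Ca71} and to~$\cD_Z$ in~\cite{DLS26}.

\begin{nonamethm}[Theorem~\ref{thm:expair}]
For each countable ideal~$\cI$ of~$\cD_Z$, there are degrees~$\dg a$
and~$\dg b$ with
$\cI = \{\dg x \mid \dg x \leq \dg a \text{ and } \dg x \leq \dg b\}$.
\end{nonamethm}

\begin{proof}
Write $\cI = \{\deg(A_n) \mid n \in \omega\}$. Let~$\cF$ be the space of
sequences $F = (F_n)_{n \in \omega}$ of finite subsets of~$\omega$, with the
product of the discrete topologies; it is homeomorphic to~$\omega^\omega$.
For each $F \in \cF$, the degree of
\[
B_F = \{\langle n,y \rangle \mid y \in A_n \mathbin{\triangle} F_n\}
\]
is an upper bound for~$\cI$.

\begin{claim}\label{cl:meager}
If $\{F \in \cF \mid X \leq_Z B_F\}$ is not meager, then $\deg(X) \in \cI$.
\end{claim}

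\begin{proof}
For some Ziegler operator, the set $H = \{F \mid X = (\Phi,\Psi)[B_F]\}$ is
dense in a basic open set~$U$, given by prescribing $F_0,\dots,F_{n-1}$. Let
$R = \{\langle m,y \rangle \mid m < n,\ y \in \omega\}$. The set
$C = B_F \cap R$ is the same for all $F \in U$, and $\deg(C) \in \cI$. For
$\Gamma \in \{\Phi,\Psi\}$, put
\[
\Gamma' = \{(x,\, D^+ \cap R,\, D^- \cap R) \mid
  (x,D^+,D^-) \in \Gamma \text{ and } D^+ \cap D^- = \emptyset\}.
\]
Then $(\Phi',\Psi')$ is a Ziegler operator, and
\[
\Gamma'[C] = \bigcup_{F \in U} \Gamma[B_F]
           = \bigcup_{F \in U \cap H} \Gamma[B_F].
\]
The first equality holds because $F \in U$ can be chosen to give~$B_F$ any
prescribed values at finitely many numbers outside~$R$. The second holds
because~$H$ is dense in~$U$, and the set of~$F$ such that a given axiom
applies to~$B_F$ is open. Hence $\Phi'[C] = X$ and $\Psi'[C] = \overline X$,
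so $X \leq_Z C$.
\end{proof}

Let~$\dg a$ be any upper bound for~$\cI$. Only countably many sets~$X$ have
degree below~$\dg a$ and outside~$\cI$. By Claim~\ref{cl:meager} and the
Baire category theorem, there is an~$F$ such that none of them is reducible
to~$B_F$. Take $\dg b = \deg(B_F)$.
\end{proof}

\section{Coding all equivalence relations on a set of minimal degrees}%
\label{sec:coding}

This section proves Theorem~\ref{thm:coding}. We first establish three facts
about finite tuples of reals, and then apply them to a generic sequence.

\subsection{Definitions}

For $n \geq 1$ and $\alpha = (\alpha_0,\dots,\alpha_{n-1}) \in \bR^n$, let
\[
L(\alpha) = \{(i,q) \in n \times \bQ \mid q < \alpha_i\},
\]
where $n \times \bQ$ is identified with~$\omega$ by a computable bijection.
For a single real~$\xi$, we regard~$L(\xi)$ as the left cut
$\{q \in \bQ \mid q < \xi\}$. The degree of~$L(\alpha)$ is thus the join of
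the degrees of the cuts~$L(\alpha_i)$.

We order~$\bR^n$ coordinatewise. A \emph{box} is a product of~$n$ nonempty
open intervals with rational endpoints. Each box is closed under the
coordinatewise maximum $\max(\alpha,\beta)$.

For a set~$\Gamma$ of axioms, we abbreviate $\Gamma[L(\alpha)]$
to~$\Gamma(\alpha)$. Given a Ziegler operator $(\Phi,\Psi)$ and $i < n$,
let~$\Psi_i$ consist of the axioms of~$\Psi$ with
$D^- \subseteq \{i\} \times \bQ$. Since each axiom has at most one negative
query,
\begin{equation}\label{eq:union}
\Psi = \Psi_0 \cup \dots \cup \Psi_{n-1}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $(\Phi,\Psi)$ be a Ziegler operator and let $\alpha \in \bR^n$.
\begin{enumerate}
\item\label{it:mono}
If $\alpha \leq \beta$, then $\Phi(\alpha) \subseteq \Phi(\beta)$. If also
$\alpha_i = \beta_i$, then $\Psi_i(\alpha) \subseteq \Psi_i(\beta)$.
\item\label{it:box}
If~$\alpha$ lies in a box~$V$, then any finitely many axioms that apply
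to~$L(\alpha)$ also apply to~$L(\beta)$ for all~$\beta$ in some subbox
of~$V$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~\eqref{it:mono}, we have $L(\alpha) \subseteq L(\beta)$, and the two sets
agree on $\{i\} \times \bQ$ if $\alpha_i = \beta_i$. For~\eqref{it:box}, note
that~$L(\beta)$ agrees with~$L(\alpha)$ on any given finite set as soon as
$\beta \leq \alpha$ is close enough to~$\alpha$.
\end{proof}

\subsection{Three propositions}

The first proposition is the main step. It will show both that generic cuts
have minimal degree and that their finite joins bound no other minimal
degrees.

\begin{prop}\label{prop:min}
For comeager many $\alpha \in \bR^n$, every noncomputable
$X \leq_Z L(\alpha)$ satisfies $L(\alpha_i) \leq_Z X$ for some $i < n$.
\end{prop}

\begin{proof}
Fix a Ziegler operator $(\Phi,\Psi)$. Call~$\alpha$ \emph{bad} if there is a
noncomputable set $X = (\Phi,\Psi)[L(\alpha)]$ with $L(\alpha_i) \nleq_Z X$
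for all $i<n$. As there are countably many operators, it suffices to show
that every box~$U$ has a subbox without bad points.

If~$\Phi(\alpha)$ meets~$\Psi(\alpha)$ for some $\alpha \in U$, then by
Lemma~\ref{lem:basic}\eqref{it:box} the same is true throughout a subbox, and
this subbox has no bad points. So we may assume that
\begin{equation}\label{eq:consistent}
\Phi(\delta) \cap \Psi(\delta) = \emptyset \quad\text{for all } \delta \in U.
\end{equation}
An \emph{$i$-split} in a box~$W$ is a triple $(x,\beta,\gamma)$ with
$\beta,\gamma \in W \cap \bQ^n$ and $x \in \Psi_i(\beta) \cap \Phi(\gamma)$.

\subsubsection*{Case 1: Some box $V \subseteq U$ has no $i$-split for any
$i<n$}

By~\eqref{eq:union}, the c.e.\ sets
\[
\bigcup_{\gamma \in V \cap \bQ^n} \Phi(\gamma)
\qquad\text{and}\qquad
\bigcup_{\beta \in V \cap \bQ^n} \Psi(\beta)
\]
are disjoint. If $\alpha \in V$ and $X = (\Phi,\Psi)[L(\alpha)]$, then by
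Lemma~\ref{lem:basic}\eqref{it:box} they contain~$X$ and~$\overline X$,
respectively. So they equal~$X$ and~$\overline X$, and~$X$ is computable.
Hence~$V$ has no bad points.

\subsubsection*{Case 2: Otherwise}

Then there are $i<n$ and a box $V \subseteq U$ such that every subbox of~$V$
has an $i$-split. For if not, we could shrink~$U$ to a box with no $0$-split,
shrink that to a box with no $1$-split, and so on, arriving at Case~1
after~$n$ steps.

Let $\alpha \in V$ and $X = (\Phi,\Psi)[L(\alpha)]$. We show that
$L(\alpha_i) \leq_Z X$, so that~$V$ again has no bad points. We may assume
that~$\alpha_i$ is irrational, since otherwise~$L(\alpha_i)$ is computable.
For all $\gamma \in \bR^n$ and $\beta \in V$, we have
\begin{align}
x \in \Phi(\gamma) \text{ and } \gamma \leq \alpha
  &\implies x \in X, \label{eq:in}\\
x \in \Psi_i(\beta) \text{ and } \alpha_i \leq \beta_i
  &\implies x \notin X. \label{eq:out}
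\end{align}
Indeed, \eqref{eq:in} is immediate from
Lemma~\ref{lem:basic}\eqref{it:mono}. For~\eqref{eq:out}, let
$\delta = \max(\alpha,\beta) \in V$. Since $\delta_i = \beta_i$, the same
lemma gives $x \in \Psi_i(\delta)$ and
$X = \Phi(\alpha) \subseteq \Phi(\delta)$. So $x \notin X$
by~\eqref{eq:consistent}.

Fix $p \in V \cap \bQ^n$ with $p \leq \alpha$. For $q \in \bQ$, let~$p^q$ be
the result of replacing the $i$th coordinate of~$p$ by~$q$. We claim that
\begin{align}
q < \alpha_i &\iff \exists x \in X\; \exists \beta \in V \cap \bQ^n\;
  (x \in \Psi_i(\beta) \text{ and } q < \beta_i), \label{eq:pos}\\
q > \alpha_i &\iff \exists x \notin X\; (x \in \Phi(p^q)). \label{eq:neg}
\end{align}

If the right side of~\eqref{eq:pos} holds, then $q < \beta_i < \alpha_i$
by~\eqref{eq:out}. Conversely, suppose that $q < \alpha_i$. Choose a subbox
of~$V$ whose points~$\delta$ all satisfy $\delta \leq \alpha$ and
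$q < \delta_i$, and take an $i$-split $(x,\beta,\gamma)$ in it. Then
$x \in X$ by~\eqref{eq:in}, so~$x$ and~$\beta$ witness the right side.

If the right side of~\eqref{eq:neg} holds, then $p^q \nleq \alpha$
by~\eqref{eq:in}, so $q > \alpha_i$. Conversely, suppose that $q > \alpha_i$.
Choose a subbox of~$V$ whose points~$\delta$ all satisfy $\delta \leq p^q$
and $\alpha_i < \delta_i$, and take an $i$-split $(x,\beta,\gamma)$ in it.
Then $x \notin X$ by~\eqref{eq:out}, and
$x \in \Phi(\gamma) \subseteq \Phi(p^q)$.

The right sides of~\eqref{eq:pos} and~\eqref{eq:neg} combine a c.e.\
condition on $(q,x)$ with, respectively, one positive query and one negative
query to~$X$. They therefore form a Ziegler reduction of~$L(\alpha_i)$
to~$X$.
\end{proof}

Next, we show that differences let us pass from one cut to another. We
include the difference with both signs so that one negative query suffices.

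\begin{prop}\label{prop:diff}
For all reals~$\xi$ and~$\eta$, we have
$L(\eta) \leq_Z L(\xi,\, \eta-\xi,\, \xi-\eta)$.
\end{prop}

\begin{proof}
We may assume that~$\eta$ is irrational. The reduction is then given by
\begin{align*}
q < \eta &\iff \exists r \in \bQ\;
  \bigl(r \in L(\xi) \text{ and } q-r \in L(\eta-\xi)\bigr),\\
q > \eta &\iff \exists r \in \bQ\;
  \bigl(r \notin L(\xi) \text{ and } r-q \in L(\xi-\eta)\bigr).
\end{align*}
These hold because the conditions on~$r$ say that $\xi + q - \eta < r < \xi$
and that $\xi \leq r < \xi + q - \eta$, respectively.
\end{proof}

Finally, a generic cut cannot be recovered from linear data that do not
determine it.

\begin{prop}\label{prop:nonred}
Let $\lambda \colon \bR^n \to \bR^k$ be linear, let $i<n$, and suppose that
$\lambda v = 0$ for some $v \in \bR^n$ with $v_i = 1$. Then
$L(\alpha_i) \nleq_Z L(\lambda\alpha)$ for comeager many $\alpha \in \bR^n$.
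\end{prop}

\begin{proof}
Fix a Ziegler operator $(\Phi,\Psi)$. It suffices to show that the set
$H = \{\alpha \mid L(\alpha_i) = \Phi(\lambda\alpha)\}$ is nowhere dense.
Let~$U$ be a box containing a point $\alpha \in H$. Choose $\varepsilon > 0$
with $\beta = \alpha - \varepsilon v \in U$, and a rational~$q$ with
$\beta_i < q < \alpha_i$. Then
$q \in \Phi(\lambda\alpha) = \Phi(\lambda\beta)$, so the set
\[
\{\delta \in U \mid \delta_i < q \text{ and } q \in \Phi(\lambda\delta)\}
\]
contains~$\beta$. This set is disjoint from~$H$. It is also open, because an
axiom of~$\Phi$ imposes only finitely many strict inequalities
on~$\lambda\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coding}}

The coding imitates the familiar representation of an equivalence relation by
the span of the differences of equivalent basis vectors.

\subsubsection*{Construction}

Each projection of the Polish space~$\bR^T$ onto finitely many coordinates is
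continuous and open, so preimages of comeager sets are comeager. By the Baire
category theorem, we can therefore fix reals $(\alpha_t)_{t \in T}$ such that
every tuple $(\alpha_{t_0},\dots,\alpha_{t_{n-1}})$ with distinct indices
satisfies
\begin{itemize}
\item
the conclusion of Proposition~\ref{prop:min}, and
\item
the conclusion of Proposition~\ref{prop:nonred}, for every integer
matrix~$\lambda$ and every $i<n$ that satisfy its hypothesis.
\end{itemize}
Let $\dg a_t = \deg L(\alpha_t)$. For an equivalence relation~$E$ on~$T$,
let~$\cK_E$ be the countable ideal generated by
\[
\{\deg L(\alpha_r - \alpha_{r'}) \mid r \mathrel{E} r'\}.
\]

\subsubsection*{Verification}

We begin with~\eqref{it:equiv}. If $s \mathrel{E} t$, then the degree~$\dg k$
of $L(\alpha_t-\alpha_s,\, \alpha_s-\alpha_t)$ lies in~$\cK_E$, and
$\dg a_t \leq \dg a_s \vee \dg k$ by Proposition~\ref{prop:diff}.

Conversely, suppose that $\dg a_t \leq \dg a_s \vee \dg k$ for some
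$\dg k \in \cK_E$. Then there are finitely many pairs $r_j \mathrel{E} r'_j$
such that
\[
L(\alpha_t) \leq_Z
L(\alpha_s,\, \alpha_{r_1}-\alpha_{r'_1},\, \dots,\,
  \alpha_{r_m}-\alpha_{r'_m}).
\]
The tuple on the right is the image, under an integer matrix~$\lambda$, of
the tuple of all coordinates that appear in this formula. On these
coordinates, let~$v$ be the characteristic function of the $E$-class of~$t$.
Then $v_t = 1$ and $v_{r_j} - v_{r'_j} = 0$ for all~$j$. If~$s$ were not
equivalent to~$t$, we would also have $v_s = 0$, and so $\lambda v = 0$,
contrary to the second requirement on our reals. This
proves~\eqref{it:equiv}.

Applying~\eqref{it:equiv} to the equality relation shows that
$\dg a_t \nleq \dg a_s$ whenever $s \neq t$. So the degrees~$\dg a_t$ are
pairwise distinct and nonzero.

Now let~$\dg x$ be a nonzero degree in the ideal generated by
$\{\dg a_t \mid t \in S\}$. It lies below a finite join of generators, so by
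the first requirement on our reals, $\dg a_t \leq \dg x$ for some $t \in S$.
For $S = \{t\}$, this says that~$\dg a_t$ is minimal. For general~$S$, it
says that if~$\dg x$ is minimal, then~$\dg x$ is one of the generators. This
establishes~\eqref{it:atoms}, and with it Theorem~\ref{thm:coding}. \qed

\end{document}
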